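# On the stability of commensurate antiferromagnetism in the Hubbard model near half filling

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a small density of carriers destabilizes the Néel state of the square-lattice $t$–$t'$–$U$ model in spin-density-wave (Hartree–Fock) theory. The criteria hold at arbitrary $U$ and include all wave vectors and all spin and charge channels. For hole pockets at $(\pm\pi/2,\pm\pi/2)$, a positive spin stiffness is sufficient for stability. For electron pockets at $(\pi,0)$, stability is decided by the compressibility. At weak coupling the familiar electron–hole asymmetry is reversed: the electron-doped state is always unstable, while the hole-doped state is stable for $|t'|/\Delta>\pi^2/32$, where $\Delta$ is the gap parameter. For $\pi^2/32<|t'|/\Delta<3/8$ we also prove that the hole-doped Néel metal lies below all planar spirals and their phase-separated mixtures, over a doping range of order $\Delta/t$.

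## I. Introduction

Commensurate antiferromagnetism in the cuprates survives electron doping much better than hole doping. Shraiman and Siggia [1] showed that holes near $(\pi/2,\pi/2)$ favor a spiral. Chubukov and Musaelian [2] traced the asymmetry to the position of the pockets, using spin-density-wave (SDW) theory [3,4] at large $U$. They found that holes multiply the spin stiffness by a factor $1-z$ with $z\sim U/J$, whereas electrons change it only in proportion to the doping $\delta$.

Singh and Ghosh [5] obtained the long-wavelength critical electron doping at large $U$. From this limit and from finite lattices they concluded that the hole-doped Néel state is never stable for $t'<0$. Numerical Hartree–Fock phase diagrams [6,7] broadly show the same asymmetry. The closest work to ours is that of Vilardi, Bonetti and Metzner [8]. Their low-doping energy of a uniform spiral contains the finite-$U$ expression for $z$ used below. They also report a numerical exception at $t'=-0.2t$, where the hole-doped Néel state survives for $2.1t<U<2.22t$. Rigorous Hartree–Fock results are available for bipartite hopping at half filling [9], and for the competition of Néel, ferromagnetic and paramagnetic states at $t'=0$ [10].

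A positive stiffness tests one mode only. It leaves open stripes, scattering between pockets, phase separation and first-order transitions. Our goal is to settle the linear stability problem in all channels, and to locate the exceptional hole-doped phase analytically. Let $t'<0$, and let the half-filled Néel insulator be stable. We prove the following.

1. For holes at $(\pm\pi/2,\pm\pi/2)$ and all sufficiently small $\delta$, the Néel state is stable against every static fluctuation if $z<1$, and unstable if $z>1$. Here $z$ is given by Eq. (9). One always has $z>\pi/4$, and $z>1$ whenever $\Delta\ge0.94t$.
2. For electrons the same holds with $z$ replaced by the parameter $\lambda$ of Eq. (12).
3. Let $U\to0$ at fixed $r=|t'|/\Delta<1/2$. Then the insulator is stable, $z\to\pi/\sqrt{32r}$, and $\lambda\to\infty$.
4. Let $\pi^2/32<r<3/8$. There are $U_0,c_0>0$ such that, for $U<U_0$ and hole doping $0<\delta<c_0\Delta/t$, the Néel metal has lower energy than every other planar spiral and every mixture of spirals. Ferromagnets and paramagnets are included. The lower limit on $r$ is sharp.

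We also show that pockets at $(\pi,\pi)$ do not protect the Néel state at large $U$, contrary to a remark in Ref. [2].

Section II contains the derivations. We first describe the pockets, then treat transverse and longitudinal fluctuations, and finally turn to weak coupling and to the comparison with spirals. Section III summarizes the results and their limits.

## II. Hubbard model with next-nearest-neighbor hopping

We set $t=1$ and $a=4|t'|$. The dispersion is $\epsilon_k+\eta_k$, with
$$\epsilon_k=-2(\cos k_x+\cos k_y),\qquad \eta_k=a\cos k_x\cos k_y .$$
The Hartree–Fock energy of a state with local densities $n_i$ and spins ${\bf s}_i$ is
$${\cal E}=\langle H_{\rm kin}\rangle+U\sum_i\left(n_i^2/4-{\bf s}_i^2\right).\tag{1}$$
We call a state *stable* if the second variation of (1) is positive at every wave vector, uniform spin rotations excepted. This is equivalent to positivity of all static RPA susceptibilities.

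Below, $Q=(\pi,\pi)$, and $\int$ is the average over the full Brillouin zone. The letters $c$ and $C$ denote positive constants, and $y_+=\max(y,0)$.

### A. SDW theory at half-filling

The Néel state has bands $\eta_k\pm E_k$, with $E_k=(\Delta^2+\epsilon_k^2)^{1/2}$. We need three integrals:
$$I=\int\frac1E,\qquad A=\int\frac{\Delta^2}{E^3},\qquad \kappa=\int\frac{\Delta^2}{E^3}\left[(\partial_x\epsilon)^2-(\partial_x\eta)^2\right].$$
The gap equation is $I=2/U$, and the spin stiffness is $\kappa/4$. Integration by parts gives
$$\kappa=\frac12\int\frac{\epsilon^2}{E}-a^2\Delta^2\int\frac{\sin^2k_x\cos^2k_y}{E^3}.\tag{2}$$
The factorization $\epsilon=-4\cos\frac{k_x+k_y}2\cos\frac{k_x-k_y}2$ yields $\int|\epsilon|=16/\pi^2$ and $\int|\epsilon|^3=\frac{64}9\int|\epsilon|$. Using also $(\partial_x\epsilon)^2\le4$, we have
$$\kappa<8/\pi^2,\qquad \kappa\le4A .\tag{3}$$

Our assumption on the parent state is the following.

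**(H)** The two bands do not overlap, $\kappa>0$, and the half-filled kernel $K^0_\perp(q)$ of Eq. (6) is positive for all $q\ne0$.

We verify (H) below at both weak and strong coupling.

### B. Finite density of carriers

The conduction band has its minimum at $(\pi,0)$ and $(0,\pi)$, with mass $1/a$. For holes, $\eta\le a\epsilon^2/16$, and $E-a\epsilon^2/16$ is concave in $\epsilon^2$. Holes therefore enter at the nodal points $(\pm\pi/2,\pm\pi/2)$ if $a<\sqrt{\Delta^2+16}-\Delta$. They enter at $(0,0)$ and $(\pi,\pi)$ if this inequality is reversed. In the nodal case the insulator requires $a<2\Delta$, and
$$m_\perp^{-1}=8/\Delta-a,\qquad m_\parallel^{-1}=a,\qquad \nu=\sqrt{m_\perp m_\parallel}/2\pi ,$$
where $\nu$ is the density of states of one pocket. Doping changes $\Delta$ by $O(\delta)$.

Let $\xi_k$ be the carrier energy measured from the Fermi level. The intraband bubble has the integrand
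$$\Lambda(k,k')=\frac{\theta(-\xi_k)-\theta(-\xi_{k'})}{\xi_{k'}-\xi_k}=\int_0^1dy\;\delta\big((1-y)\xi_k+y\xi_{k'}\big),\qquad k'=k+q .$$
We need a bound on it that is uniform in $q$.

Fix a small radius $\rho$. If one momentum is farther than $\rho$ from all pocket centers, then $\Lambda\le C/\rho^2$ and the other momentum must lie in a pocket. Such pairs have total weight $O(\delta/\rho^2)$.

Otherwise $k$ and $k'$ lie near centers with curvature matrices $M_1$ and $M_2$. The argument of the $\delta$-function is then convex, with curvature at least $(1-C\rho)M_y$, where $M_y=(1-y)M_1+yM_2$. Rescale momenta so that this lower bound is the unit matrix, and use polar coordinates about the minimum. The radial derivative is at least the radius, so each ray contributes at most one. This pair of centers thus has weight
$$\int\Lambda\le(1+C\rho)\int_0^1\frac{dy}{2\pi\sqrt{\det M_y}} .\tag{4}$$
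As $q\to0$ at fixed $\delta$, we have $\Lambda\to\delta(\xi_k)$, and (4) is saturated up to $O(\rho)$.

### C. Magnetic susceptibility

In the second variation of (1), write $-U\delta{\bf s}^2=\min_{\bf m}({\bf m}^2/U-2{\bf m}\cdot\delta{\bf s})$ and omit the nonnegative term $U\delta n^2/4$. Minimizing over the electronic state leaves $\frac12\sum_{q,\alpha}K_\alpha(q)|m_\alpha(Q+q)|^2$, where $K_\alpha=2(1/U-\chi_\alpha)$ and $\chi_\alpha$ is the bare bubble. Transverse fluctuations do not couple to the density, so $K_\perp>0$ is necessary and sufficient in that sector. In the longitudinal sector $K_\parallel>0$ is sufficient.

Put $\zeta=i\omega+\mu-\eta_k$ and ${\cal G}=(E^2-\zeta^2)^{-1}$, and let primes refer to $k+q$. The standard bubbles [3,4] and the gap equation read
$$\chi_{\perp,\parallel}=\int\!\!\int\frac{d\omega}{2\pi}\,(\epsilon\epsilon'\pm\Delta^2-\zeta\zeta')\,{\cal GG}',\qquad \frac2U=\int\!\!\int\frac{d\omega}{2\pi}\,({\cal G}+{\cal G}').\tag{5}$$
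The momenta $q$ and $q+Q$ do not mix. The longitudinal cross term is odd in spin. The transverse one contains $(\zeta-\zeta'){\cal GG}'$, which is odd under $k\to-k-q$.

Combining the two relations in (5), we obtain at any doping
$$K_\perp=\int{\cal D}P,\qquad K_\parallel=\int({\cal D}+4\Delta^2)P,\tag{6}$$
where
$${\cal D}=(\epsilon-\epsilon')^2-(\eta-\eta')^2,\qquad P=\int\frac{d\omega}{2\pi}\,{\cal GG}'.$$
At half filling,
$$P^0=\frac{E+E'}{2EE'\,[(E+E')^2-(\eta-\eta')^2]}\ \ge\ \frac1{2EE'(E+E')}.\tag{7}$$
At finite doping,
$$P=P^0-\frac{\Lambda}{4EE'}+P^1 .\tag{8}$$
The interband correction $P^1$ is bounded, and vanishes unless $k$ or $k'$ lies in a pocket. Since $|{\cal D}|\le Cq^2$, both $P^1$ and the shift of $\Delta$ change $K_\perp$ by $O(\delta q^2)$.

Consider nodal holes. At small $q$, $K_\perp^0\simeq\kappa q^2/4\Delta^2$. At the pocket centers $\nabla\eta=0$, and the sum of $(q\cdot\nabla\epsilon)^2$ over the four centers is $16q^2$. For $|q|<\rho/2$ and small $\delta$, Eq. (4) therefore gives
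$$K_\perp\ge\frac{\kappa q^2}{4\Delta^2}\,[1-z-o(1)],\qquad z=\frac{16\nu}{\kappa}=\frac{8\sqrt{m_\perp m_\parallel}}{\pi\kappa}.\tag{9}$$
The error vanishes as $\rho,\delta\to0$, and equality holds as $q\to0$. For electrons $\nabla\epsilon=\nabla\eta=0$ at the centers, and (9) holds with $z=0$.

Now let $q$ be bounded away from zero. The weight $\Lambda$ is bounded by (4), and it concentrates on pairs of centers as $\delta\to0$. For both types of carriers ${\cal D}=0$ on every such pair. Hence $K_\perp\to K_\perp^0>0$ uniformly. The transverse sector is thus stable for electrons, and for holes it is decided by the sign of $1-z$.

We next bound $z$. Put $W=(m_\perp m_\parallel)^{-1}=a(8/\Delta-a)$. Since $W<16$, Eq. (3) gives $z>\pi/4$.

For the other bound, use $|\epsilon|-\epsilon^2/E\ge|\epsilon|\Delta^2/2E^2$ in (2). Apply Jensen's inequality with the weights $|\epsilon|$ and $\sin^2k_x\cos^2k_y$, under which $\epsilon^2$ has mean $64/9$ and $4$, respectively. This gives
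$$\kappa\le\frac8{\pi^2}\left[1-\frac{\Delta^2}{2(\Delta^2+64/9)}\right]-\frac{a^2\Delta^2}{4(\Delta^2+4)^{3/2}} .\tag{10}$$
Suppose that $\Delta\ge0.94$ and $z\le1$. Then $\kappa<0.766$, so $W\ge(8/\pi\kappa)^2>11.05$. This requires $a>1.59$. Since $W\le16/\Delta^2$, it also requires $\Delta<\sqrt2$. Equation (10) now gives $\kappa<0.715$, so $W>12.68$. But $a<2\Delta<4/\Delta$ implies $W<16-4\Delta^2<12.47$, a contradiction. Hence $z>1$ for $\Delta\ge0.94$.

At large $U$ and fixed $t'$, $P^0\simeq1/4\Delta^3$, and
$$\Delta^3K_\perp^0\simeq2-\cos q_x-\cos q_y-2t'^2(1-\cos q_x\cos q_y).$$
So (H) holds for $|t'|<1/\sqrt2$. In this limit the holes sit at $(0,0)$ and $(\pi,\pi)$, each pocket having a density of states $\nu_0>1/2\pi a$. These pockets leave the stiffness continuous, but at $q=Q$ they have ${\cal D}=64$. Therefore
$$K_\perp(Q)\to I-A-\frac{32\nu_0}{\Delta^2+16}\qquad(\delta\to0).$$
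This is negative at large $U$, because $I-A\le4/\Delta^3$. The Néel state cants at infinitesimal doping, by the mechanism of de Gennes [11].

### D. Phase separation

We now turn to longitudinal fluctuations. By (H) and (6), $K_\parallel^0>0$ at all $q$. By (8), for nodal holes and for electrons,
$$K_\parallel=K^0_\parallel-\int\Lambda+o(1)$$
uniformly in $q$. The second term survives as $\delta\to0$ only when $q$ is near a difference of two pocket centers.

**Holes.** Let $z<1$, so that $\Delta<0.94$. Near $q=0$ and $q=Q$, Eq. (4) gives $\int\Lambda\le4\nu+o(1)$. We have $K_\parallel^0(0)=A$ and $K^0_\parallel(Q)=I>A$, while $4\nu<\kappa/4\le A$. These modes are stable.

There remains $q=(\pi,0)$, with its equivalent $(0,\pi)$, which connects perpendicular ellipses. Define $\sin\vartheta=1-a\Delta/4$. Then
$$\det M_y=(4/\Delta)^2\left[1-(1-2y)^2\sin^2\vartheta\right],$$
and the four pairs of centers have weight at most $4\nu\,\vartheta\cot\vartheta+o(1)$. Here $4\nu<\kappa/4<2/\pi^2$ and $\sin\vartheta>1-\Delta^2/2>0.558$, so $\vartheta>0.59$. Using $\vartheta\cot\vartheta<1-\vartheta^2/3$, we find that the weight is below $0.18$.

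For the half-filled kernel at this $q$, write $c_j=\cos k_j$, $\varrho=c_x^2+c_y^2$ and $Y=(E^2+E'^2)/2=\Delta^2+4\varrho$. We have
$${\cal D}+4\Delta^2\ge4\Delta^2+16c_x^2(1-\Delta^2c_y^2)>0,\qquad P^0\ge\frac1{4Y^{3/2}} .$$
Symmetrizing in $x,y$ and using $4c_x^2c_y^2\le\varrho^2$, we obtain
$$K_\parallel^0(\pi,0)\ge\int\frac{\Delta^2+2\varrho-\Delta^2\varrho^2}{Y^{3/2}}\ge\frac2{(\Delta^2+4)^{3/2}}>0.185 .\tag{11}$$
The second step is Jensen's inequality with $\int\varrho=1$. It applies because the integrand is a positive combination of the convex functions $Y^{-3/2}$, $Y^{-1/2}$ and $-Y^{1/2}$. This mode is also stable, which completes the proof of statement 1.

**Electrons.** Only $q$ near $0$ modulo $Q$ needs attention. Here we retain the charge channel. Let $\chi_\sigma$ be the $2\times2$ sublattice matrix of the density response of spin $\sigma$. The second variation is
$$\tfrac12\sum_\sigma\delta n_\sigma\cdot\chi_\sigma^{-1}\delta n_\sigma+U\,\delta n_\uparrow\cdot\delta n_\downarrow .$$
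It is positive exactly when $U^2\chi_\uparrow\chi_\downarrow$ has spectral radius below one.

At $q=0$ the interband response is to the staggered potential only. Since $\epsilon=0$ at the pocket center, a carrier of given spin lives on one sublattice. Up to $o(1)$, therefore,
$$\chi_\uparrow=\begin{pmatrix}j+2\ell&-j\\-j&j\end{pmatrix},\qquad j=\frac{I-A}4 ,$$
and $\chi_\downarrow$ follows by exchanging the sublattices. The reduced zone contains one pocket, so (4) gives $0\le\ell(q)\le1/2\pi a+o(1)$. The upper value is reached as $q\to0$.

The eigenvalues of $\chi_\uparrow\chi_\downarrow$ are $(j\pm\sqrt{j^2+2j\ell})^2$. With $U=2/I$, stability means $2\ell(1/A-1/I)<1$. The criterion is thus
$$\lambda=\frac{1/A-U/2}{4\pi|t'|}<1 .\tag{12}$$
For $\lambda>1$ the instability reaches $q\to0$, which signals phase separation. This proves statement 2. At large $U$, $\lambda\simeq J/2\pi|t'|$ with $J=4/U$. This is half the estimate of Ref. [2], since there is one electron pocket in the reduced zone rather than two.

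### E. Weak coupling

Let $U\to0$ at fixed $r=|t'|/\Delta<1/2$, and put $L=\ln(1/\Delta)$. Constants are now independent of $U$. The density of states of $\epsilon$ is $(2\pi^2)^{-1}\ln(1/|\epsilon|)+O(1)$, so
$$I\simeq L^2/2\pi^2,\qquad A\simeq L/\pi^2,\qquad \kappa\to8/\pi^2 .$$
Outside fixed discs around the saddle points $(\pi,0)$ and $(0,\pi)$, the density of states is bounded. That region contributes $O(L)$ to $I$ and $O(1)$ to $A$.

We first verify (H). Let $\tilde q$ be the distance from $q$ to $\{0,Q\}$, and define
$$F(q)=\int\frac{(\epsilon-\epsilon')^2}{EE'(E+E')}\ \ge\ \Phi(q)=\int\left(E^{-1/2}-E'^{-1/2}\right)^2 .$$
For $\tilde q\ge1/2$, the shift by $q$ moves discs of radius $1/5$ around the saddle points off one another. The Cauchy–Schwarz inequality then gives $\int(EE')^{-1/2}=O(L^{3/2})$, so $\Phi\simeq2I$. Moreover, $\Phi$ has period $Q$, and the triangle inequality gives $\Phi(nq)\le n^2\Phi(q)$ for integer $n$. Choosing $n\tilde q\in[1/2,1]$ when $\tilde q<1/2$, we obtain for all $q$
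$$F(q)\ge c\,\tilde q^{\,2}L^2 .\tag{13}$$

Since $-a\le\eta\le a\epsilon^2/16$, we have $|\eta-\eta'|\le r(2+\Delta)(E+E')$. Hence $P^0\le C(E^{-3}+E'^{-3})$. Together with $|\eta-\eta'|\le C\Delta\tilde q$, this gives
$$K_\perp^0\ge F/2-C\tilde q^{\,2}L>0\qquad(\tilde q>0).$$
Also $K_\perp^0(Q)=I-A>0$. Thus (H) holds.

The holes are nodal, and $W\to32r$. Therefore
$$z\to\frac{\pi}{\sqrt{32\,r}},\qquad \lambda\simeq\frac{\pi}{4r\Delta L}\to\infty ,\tag{14}$$
which proves statement 3. For $\pi^2/32<r<1/2$ the hole-doped Néel state is stable, while the electron-doped state of the same model is not. The electronic instability is the counterpart of the weak-coupling phase separation known at $t'=0$ [12].

### F. Comparison with spiral states

Fix $\pi^2/32<r<3/8$. In this subsection $\Delta$ is the gap parameter at half filling. A spiral with wave vector $Q+2p$ and exchange field $D=d\Delta$ is described by the blocks
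$$H_k=\begin{pmatrix}w_1+\epsilon_1&D\\D&w_2-\epsilon_2\end{pmatrix},\qquad \epsilon_{1,2}=\epsilon_{k\pm p},\quad w_{1,2}=\eta_{k\pm p}-\mu .$$
Put $\epsilon_\pm=(\epsilon_1\pm\epsilon_2)/2$, $w_\pm=(w_1\pm w_2)/2$ and $S_\pm=[D^2+(\epsilon_+\pm w_-)^2]^{1/2}$. Up to a constant, the grand potential is
$$\Omega(p,D)=\frac{D^2}U-\int\max\big(S_+,\,|w_++\epsilon_-|\big).\tag{15}$$

For any $n_0$, a spiral with energy $e$ per site, density $n$ and $D=U|{\bf s}|$ obeys
$$e-(\mu+Un_0/2)\,n+Un_0^2/4+\mu\ \ge\ \Omega(p,D)+U(n-n_0)^2/4 .$$
Equality holds for a self-consistent state of density $n_0$. If the Néel metal is the unique minimum of $\Omega$, it therefore lies below all other spirals and their mixtures. Replacing the charge term by its tangent in this way is a standard device; compare Ref. [9].

Set $\mu=-(1+x)\Delta$ with $x\ge0$. Take any sequence $U\to0$, $x\to0$, and corresponding minimizers $(p,D)$, with $q=2p$ in the first zone. We show that eventually $p=0$. Every minimizer obeys $\Omega\le\Omega(0,\Delta)\le\Omega_0$, where $\Omega_0=\Delta^2/U-\int E$.

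**Step 1: $d\to1$ and $|p|=O(\Delta)$.** Define
$$E_i^2=\Delta^2+\epsilon_i^2,\qquad R_i^2=D^2+\epsilon_i^2,\qquad T=\sum_{i=1,2}\frac{E_i^2+R_i^2}{4E_i}.$$
The gap equation and the symmetry $k\to k+Q$ give $\Omega-\Omega_0=\int\tau[w]$, where
$$\tau[w]=T-\tfrac12\max(S_+,|w_++\epsilon_-|)-\tfrac12\max(S_-,|w_+-\epsilon_-|).$$
We claim that, for any $|w_i|\le C\Delta$,
$$\tau[w]\ge-\frac12\sum_i\Big(|w_i|-\frac{E_i}2\Big)_+-C(1+d^2)\frac{|w_-|\Delta^3}{(E_1+E_2)^3}.\tag{16}$$
There are three cases.

*(a) Neither maximum is a square root.* Their mean is then $\max(|\epsilon_-|,|w_+|)$. The claim follows from $T\ge(R_1+R_2)/2\ge|\epsilon_-|$ and $T\ge(E_1+E_2)/4$.

*(b) Exactly one is a square root,* say $S_+$. Write $S_+=\gamma D+\beta(\epsilon_++w_-)$ with $\beta^2+\gamma^2=1$. The sum of the two maxima is at most
$$\sum_i(\gamma D/2+u_i|\epsilon_i|)+u_2|w_1|+u_1|w_2| ,$$
where $u_{1,2}$ are the numbers $(1\pm\beta)/2$ in some order. Since $\gamma^2/4+u_i^2=u_i$,
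$$\gamma D/2+u_i|\epsilon_i|\le\sqrt{u_i}\,R_i\le(u_iE_i^2+R_i^2)/2E_i .$$
Hence $2\tau\ge u_2(E_1/2-|w_1|)+u_1(E_2/2-|w_2|)$, which implies (16).

*(c) Both are square roots.* Put $S_0=(D^2+\epsilon_+^2)^{1/2}\le T$. In this case $|\epsilon_-|\le S_0+C\Delta$, so $E_1+E_2\le C(S_0+\Delta)$. The excess $(S_++S_-)/2-S_0$ is always at most $|w_-|$. By Taylor's theorem it is at most $4w_-^2D^2/S_0^3$ when $S_0\ge2|w_-|$. Using the first bound for $S_0\le C\Delta$ and the second otherwise gives (16).

At $w=0$ we have a positive bound instead:
$$\tau[0]\ge\sum_i\frac{(E_i-R_i)^2}{4E_i}+\frac{D^2(\epsilon_1-\epsilon_2)^2}{4R_1R_2(R_1+R_2)} .\tag{17}$$
It follows from the identities
$$\tfrac14(R_1+R_2)^2-\max(S_0^2,\epsilon_-^2)=\tfrac12\big(R_1R_2-|D^2+\epsilon_1\epsilon_2|\big),$$
$$R_1^2R_2^2-(D^2+\epsilon_1\epsilon_2)^2=D^2(\epsilon_1-\epsilon_2)^2 .$$

Because $r<3/8$, we can fix $\theta<1$ with $|1-4r|<\theta/2$. The function $\tau$ is concave in $w$, so
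$$\tau[w]\ge(1-\theta)\,\tau[0]+\theta\,\tau[w/\theta].$$
We apply (17) to the first term and (16) to the second.

At the saddle points $w=(1-4r+x)\Delta$. The first term of (16) therefore vanishes in fixed discs around them, and its integral is $O(\Delta^2)$.

The second term of (16) integrates to $-C(1+d^2)\Delta^2B$, where $B=\int|w_-|\Delta/(E_1+E_2)^3\le C\tilde qL$. If $\tilde q$ stays away from zero, then $k+p$ and $k-p$ cannot both be near saddle points, and $B=O(1)$. So $B=o(L)$ in every case.

The region $|\epsilon|\le\Delta$ shows that the first term of (17) integrates to at least $c(d-1)^2L\Delta^2$. The condition $\Omega\le\Omega_0$ thus forces $d\to1$.

The second term of (17) then gives $F(q)\le C(1+\tilde qL)$. By (13), $\tilde q=O(1/L)$ and $F$ is bounded. The limit $q\to Q$ is excluded, since Fatou's lemma would give $\liminf F\ge\int2/|\epsilon|=\infty$. So $q\to0$.

In a fixed neighborhood of one of the nodal points, $|\epsilon'-\epsilon|\ge|q|$. The strip $\Delta<|\epsilon|<|q|/2$ there contributes at least $c\ln(|q|/2\Delta)$ to $F$. Hence $|p|=O(\Delta)$.

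**Step 2: $p/\Delta\to0$.** Write $\Omega=\Omega_1-\Omega_2$, with
$$\Omega_1=\frac{D^2}U-\int S_+,\qquad \Omega_2=\int\big(|w_++\epsilon_-|-S_+\big)_+ .$$
Both parts are even in $p$. For $|p|=O(\Delta)$, the quantity $\epsilon_++w_-$ equals $\epsilon+O(\Delta^2)$. Its first $p$-derivatives are $O(\Delta)$, and its second ones are $\partial_i\partial_j\epsilon+O(\Delta)$. Therefore
$$\frac{\partial^2\Omega_1}{\partial p_i\partial p_j}=-\int{\rm sgn}(\epsilon)\,\partial_i\partial_j\epsilon+o(1)=\frac8{\pi^2}\delta_{ij}+o(1).\tag{18}$$
Also $\Omega_1(0,D)\ge\Omega_0$, since $\Delta$ minimizes the half-filled energy.

The integrand of $\Omega_2$ vanishes unless $|\epsilon|=O(\Delta)$, and it vanishes near the saddle points. On each side of the square $\epsilon=0$ we use $\epsilon$ and $k_x$ as coordinates. Introduce
$$u=|\cos k_x|,\quad s=\sqrt{1-u^2},\quad \alpha=4r,\quad \omega_u=1-\alpha u^2,\quad b_{1,2}=2(p_x\pm p_y)/\Delta .$$
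On the four sides, $w_+\simeq\Delta\omega_u$ and $\epsilon_-\simeq\pm\Delta b_is$, and the measure is $d\epsilon\,dk_x/8\pi^2s$. Dominated convergence gives
$$\Omega-\Omega_0\ge\frac{\Delta^2}{2\pi^2}\left[\Psi(b_1)+\Psi(b_2)+o(1)\right],$$
$$\Psi(b)=b^2-\int_0^1\frac{du}{2s^2}\left[g(\omega_u+bs)+g(\omega_u-bs)\right].\tag{19}$$
Here $g(y)=\int d\epsilon\,(|y|-\sqrt{1+\epsilon^2})_+$. It is even, vanishes for $|y|\le1$, and satisfies $g'=2\sqrt{y^2-1}$ for $y>1$.

It suffices to show that $\Psi(b)>0$ for all $b>0$. Recall that $\pi^2/8<\alpha<3/2$.

For $b\le\sqrt3$ we have $\omega_u-bs\ge1-\alpha-b^2/4\alpha\ge-1$, so the second $g$ in (19) vanishes. In the first we use
$$g(1+y)\le\tfrac{4\sqrt2}3\,y^{3/2}+\tfrac{\sqrt2}5\,y^{5/2},\qquad y=s(b-\alpha v^2),\quad v=u/\sqrt s .$$
Since $du/\sqrt s\le dv$, integration over $v$ yields
$$\Psi(b)\ge b^2\left[1-\frac{\pi}{2\sqrt{8\alpha}}\Big(1+\frac b8\Big)\right]>0 .$$

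For $b>\sqrt3$, put $\varphi(y)=y^2-g(y)$. This function increases with $|y|$ and is at least $\min(y^2,1)$. Then
$$\Psi(b)=\int_0^1\frac{du}{2s^2}\left[\varphi(\omega_u+bs)+\varphi(\omega_u-bs)-2\omega_u^2\right].$$
The bracket is nonnegative if $\omega_u^2\le1/2$. Otherwise $\omega_u>1/\sqrt2$, so $u^2<1/4$ and $bs>3/2$. The bracket then exceeds $\varphi(2)+\frac14-2$, which is positive because $\varphi(2)=4-2\sqrt3+\ln(2+\sqrt3)>1.85$.

Thus $\Psi(b)>0$, and $b_1,b_2\to0$.

**Step 3: $p=0$.** Now $\Omega_2=\int f_+$, where $f=w_++\epsilon_--S_+$ is positive only in four shrinking pockets at the nodal points. Measure the momentum across each pocket in units of $\Delta$. Then $f/\Delta$ converges, with two derivatives, to a function with a nondegenerate maximum.

The convexity argument behind (4) gives $\int\delta(f)\le\nu+o(1)$ per pocket. Inside the pockets, $\nabla_pf=\nabla\epsilon+o(1)$ and the second $p$-derivatives of $f$ are bounded. The Hessian of $\Omega_2$ in $p$ is therefore at most $16\nu+o(1)=(8/\pi^2)z+o(1)$.

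Since $z$ tends to a limit below one, Eq. (18) shows that $\Omega(\cdot,D)$ is strictly convex on the segment from $-p$ to $p$. It is also even, so $p=0$.

Hence, for all sufficiently small $U$ and $x$, every minimizer is a Néel state with $d$ close to one. In this range $\partial_D^2\Omega\simeq L/\pi^2>0$, so the minimizer is unique and depends continuously on $x$. The gap equation gives $D\le\Delta$. The hole density therefore starts from zero at $x=0$ and is at least $cx\Delta$. This proves statement 4. The bound $r>\pi^2/32$ is sharp by (14).

The bound $3/8$ comes from inequality (16), and we do not claim that it is sharp. It cannot be raised to $1/2$, however. At $p=D=0$, the saddle points dominate $\int\tau$ and give
$$\Omega(0,0)-\Omega_0=\frac{L\Delta^2}{2\pi^2}\left[\frac12-(1-4r)^2+o(1)\right].$$
The omitted charge term is only $O(\Delta^2)$. For $r>(2+\sqrt2)/8\approx0.427$, separation of a paramagnetic phase therefore lowers the energy, and the lightly doped Néel metal is only metastable. This is the analog of the Clogston limit [13].

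## III. Conclusions

We have reduced the stability of the lightly doped Néel state, at all wave vectors and in all spin and charge channels, to one number for each type of carrier: $z$ for nodal holes and $\lambda$ for electrons. Only the borderline cases $z=1$ and $\lambda=1$ are left undecided.

The instability of the hole-doped state argued for in Ref. [2] is now established within SDW theory for every $\Delta\ge0.94t$. It is not, however, a consequence of the position of the pockets alone. At weak coupling the hole-doped Néel state is stable for $\pi^2/32<|t'|/\Delta<1/2$, and it is the electron-doped state that phase separates. A commensurate hole-doped phase of the kind noted numerically in Ref. [8] thus exists down to $U\to0$. Its boundary with the spiral instability tends to $|t'|=\pi^2\Delta/32$, and for $|t'|<3\Delta/8$ it is the ground state among all planar spirals and their mixtures.

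These are statements about Hartree–Fock theory, and we have not included quantum corrections. We have excluded stripes and noncoplanar textures of infinitesimal amplitude, but not those of finite amplitude. Whether the Néel metal is the global minimum of the unrestricted functional in this window remains open.
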